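\documentclass{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\Heading}[1]{\paragraph{\bf{#1}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\val}{\mathit{val}}
\newcommand{\Win}{\mathit{Win}}
\newcommand{\Attr}{\mathit{Attr}}
\newcommand{\Fin}{\mathit{Fin}}
\newcommand{\Def}{\mathit{def}}
\newcommand{\Inf}{\mathit{Inf}}
\newcommand{\Sup}{\mathit{Sup}}
\newcommand{\BInf}{\mathit{BInf}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Robust Multidimensional Steady Mean-Payoff Games are Decidable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
In a robust multidimensional mean-payoff game, the objective is an arbitrary boolean combination of thresholds on the long-run averages of several weights.
Velner proved that these games are undecidable when an average that does not converge is read as its limit inferior.
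We show that another convention for such plays restores decidability.
We say that the average is \emph{steadily} at least $\nu$ if, for some $\theta<1$, no interval within the first $\ell$ rounds falls short of $\nu$ per round by more than $O(\ell^\theta)$ in total.
This reading agrees with the limit-average on every play whose averages converge at a polynomial rate, and it gives the classical winner for all positive combinations of constraints $\mathit{LimInfAvg}_i\geq\nu$.
We prove that under it the winner is decidable for every boolean condition, in every dimension, and even in the presence of $\omega$-regular conditions.
The same method shows that games for $\min$, $\max$ and negation expressions over Banach averages have algebraic values that can be computed exactly.
\end{abstract}

\pagestyle{headings}

\section{Introduction}
Games on graphs are the standard model for the synthesis of reactive systems: player~1 is the system, player~2 is its environment, and a winning strategy of player~1 is a correct implementation.
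Quantitative requirements, such as throughput or power consumption, are expressed by weights on the edges and by thresholds on their long-run averages, or \emph{mean-payoffs}.
A specification language should be \emph{robust}, that is, closed under conjunction, disjunction and negation.
Without this closure one cannot even require that the system meets its guarantees whenever the environment meets its assumptions.
Robust languages of mean-payoff conditions were proposed in~\cite{ADMW09,BCHK11,CDEHR10}, with algorithms for model checking.
For synthesis, however, Velner~\cite{Velner15} proved that the winner of a robust multidimensional mean-payoff game is undecidable.
Restricting player~1 to finite memory leads to a problem that is inter-reducible with Hilbert's tenth problem over the rationals~\cite{Velner14}, for which a negative solution was recently announced~\cite{OpenAI26}.

These results suggest that one has to give up either boolean closure or decidability.
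In this work we show that both can be kept.
The averages along a play need not converge, so every mean-payoff language has to choose a convention for such plays.
The usual choice is the limit inferior.
It allows a player to build up a surplus and then live on it for a constant fraction of the time, and Velner's reduction stores its counters in such surpluses.
We allow a player to draw only $O(\ell^\theta)$ from his surplus in any interval of the first $\ell$ rounds, for some $\theta<1$ that may depend on the play.
We call this the \emph{steady} semantics.
It coincides with the limit-average on ultimately periodic plays, on almost all runs of finite Markov chains, and on every other play whose averages converge at a polynomial rate.
Our results are as follows.
\begin{itemize}
\item Under the steady semantics, games with arbitrary boolean combinations of mean-payoff thresholds and $\omega$-regular conditions are decidable (Theorem~\ref{thm:main}).
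\item For positive combinations of constraints $\mathit{LimInfAvg}_i\geq\nu$, which are classically decidable, the steady and the classical games have the same winner (Proposition~\ref{prop:agree}).
\item For expressions built with $\min$, $\max$ and negation from lower and upper Banach averages, the value of the game is an algebraic number that can be computed exactly (Theorem~\ref{thm:banach}). For the same expressions over the limit inferior and superior, it is undecidable whether the value is non-negative~\cite{Velner15}.
\end{itemize}
The first and third results concern other readings of the atoms than that of~\cite{Velner15}, as any general algorithm must.
To our knowledge, they give the first class of multidimensional mean-payoff objectives that is closed under all boolean operations, is exact on periodic plays, and has decidable games.

\Heading{Related work.}
In the classical semantics, games are decidable for conjunctions of thresholds~\cite{VCDHRR15}, for positive combinations of lower bounds on limit inferiors~\cite{VR11}, for one threshold together with a parity condition~\cite{CHJ05}, and for unions of intervals in one dimension~\cite{HR14}.
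Window objectives~\cite{CDRR15} also limit the use of old surplus.
For a fixed window size they are $\omega$-regular, so their boolean combinations can be solved~\cite{BHR16} (see also~\cite{LPR18}), but they differ from the limit-average already on periodic plays.
Boolean combinations of boundedness conditions are decidable for counters that have no decrements~\cite{Boj14}.
The steady semantics is a version, with a rate, of P\'olya's minimal density~\cite{Polya29}.

Our proof uses several known ideas.
The recursion on the boolean condition follows Zielonka~\cite{Zie98}, and visits to target sets are made rare as in~\cite{CHJ05}.
Conjunctions are reduced to linear combinations as in Blackwell's approachability theorem~\cite{Bla56} and in the hyperplane technique of Chatterjee and Velner~\cite{CV13}.
We use this reduction in the form of the queue argument of network optimization~\cite{Neely10}.
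The new ingredient is a way to nest it for \emph{both} players, to any depth, on separated time scales.
This turns the game into a sentence about the real numbers.

\Heading{Structure of this paper.}
Section~\ref{sec:def} defines the games.
Section~\ref{sec:alg} presents the algorithm and explains informally why it works, and Section~\ref{sec:proof} proves that it does.
Section~\ref{sec:discuss} compares the steady semantics with the classical one and treats Banach averages.

\section{Robust Multidimensional Steady Mean-Payoff Games}\label{sec:def}
\smallskip\noindent{\bf Game graphs.}
A \emph{game graph} is a finite directed graph $(V,E)$ without dead ends, together with a partition of $V$ into vertices of player~1 and vertices of player~2.
We write $n=|V|$, and $\bar P$ for the opponent of player $P$.

\smallskip\noindent{\bf Plays and strategies.}
The owner of the current vertex chooses the next edge.
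This produces an infinite path, the \emph{play}.
A \emph{history} is a finite prefix of a play, and $\pi_\ell$ is the prefix of $\pi$ with $\ell$ edges.
An \emph{infix} is a finite, possibly empty, contiguous subpath, and $|\rho|$ is the number of edges of $\rho$.
A \emph{strategy} of $P$ chooses an edge after every history that ends in a vertex of $P$.
It is \emph{positional} if the choice depends only on that vertex.

\smallskip\noindent{\bf Subarenas.}
A \emph{subarena} is a nonempty set $H\subseteq V$ in which every vertex has a successor in $H$.
In the game on $H$, both players must stay in $H$.
A subarena $U\subseteq H$ is \emph{$P$-closed in $H$} if no vertex of $\bar P$ in $U$ has a successor in $H\setminus U$.
A strategy of $P$ in $U$ is then also a strategy in $H$.
The \emph{attractor} $\Attr_P^H(X)$ is the set of vertices from which $P$ can force a visit to $X$ in the game on $H$.
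He can do so without repeating a vertex, and the rest of $H$ is empty or $\bar P$-closed.

\smallskip\noindent{\bf Weights.}
A \emph{weight function} is a map $a:E\to\R$, extended to finite paths by summation.
It is \emph{unit} if $|a(e)|\leq1$ for all $e$.
We write $\one$ for the constant function $1$, and $a-\nu$ for $a-\nu\one$.
Let $\val_P(H,v,b)$ be the value of the classical mean-payoff game on $H$, started at $v$, in which $P$ maximizes the average of $b$.
By~\cite{EM79}, $\val_P(H,v,b)=-\val_{\bar P}(H,v,-b)$, and $P$ has a positional strategy that is optimal from every vertex.
In particular, the value is the maximum, over the positional strategies of $P$, of the least average of a reachable simple cycle.

\smallskip\noindent{\bf Steady mean-payoff objectives.}
The \emph{deficit} of $a$ on a finite path $\rho$ is
\[\Def_a(\rho)=\max\{-a(\rho') : \rho'\text{ is an infix of }\rho\}.\]
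We say that $a$ is \emph{steady} on a play $\pi$ if $\Def_a(\pi_\ell)=O(\ell^\theta)$ for some $\theta<1$.
Given rational weight functions $w_1,\dots,w_d$ and a rational threshold $\nu$, we define
\begin{align*}
\Inf_i\geq\nu &\iff w_i-\nu\text{ is steady},\\
\Inf_i>\nu &\iff w_i-\nu-\eps\text{ is steady for some }\eps>0.
\end{align*}
The atoms $\Sup_i\leq\nu$ and $\Sup_i<\nu$ are defined in the same way from $\nu-w_i$.
The other four comparisons are the negations of these.
We also allow atoms $\Fin(F)$, for $F\subseteq V$, which say that $F$ is visited finitely often.
After a product with a deterministic Muller automaton, they express any $\omega$-regular property.
A \emph{condition} is a boolean formula over all these atoms.
Player~1 wins the plays that satisfy it, and player~2 wins the others.

If $w_i(\pi_\ell)=\mu\ell+O(\ell^\theta)$ with $\theta<1$, then $w_i-\nu$ is steady exactly when $\nu\leq\mu$.
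On such a play every atom has its usual meaning.

From now on we view a condition as a boolean function $\varphi$ of $m$ atoms of three kinds: \emph{weak} atoms ``$a$ is steady'', \emph{strict} atoms ``$a-\eps$ is steady for some $\eps>0$'', and atoms $\Fin(F)$.
By scaling we assume $|a(e)|\leq\frac12$ in every atom.
A boolean function \emph{favors} player~1 on an assignment if it is true there, and it favors player~2 otherwise.

\section{The Algorithm and Informal Proof of Correctness}\label{sec:alg}
The algorithm removes the atoms one at a time.
When an atom is removed, one of the players promises to make it true.
The promises are collected in a \emph{context}, and when no atom is left, they are eliminated by real multipliers.

\subsubsection{Contexts and their values}
A \emph{context} is a sequence $\Gamma=((P_1,a_1),\dots,(P_k,a_k))$ of players and unit weight functions.
We say that \emph{level} $j$ belongs to $P_j$, and we write $\Gamma_j$ for the first $j$ levels.
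Intuitively, $P_j$ has promised to keep $a_j$ steady, and he is released from this promise if his opponent breaks an earlier one.

We define $\val^\Gamma_P(H,v,b)\in\R\cup\{\pm\infty\}$ by induction on $\Gamma$.
It is meant to be the average of $b$ that $P$ can obtain under these promises.
For the empty context it is $\val_P(H,v,b)$.
If $\Gamma$ is $\Gamma'$ followed by $(O,a)$, then
\begin{align}
\val^\Gamma_O(H,v,b)&=\max_{\substack{U\ni v\\ U\text{ is $O$-closed in }H}}\ \min_{u\in U}\ \inf_{s\geq0}\ \val^{\Gamma'}_O(U,u,b+sa),\label{eq:owner}\\
\val^\Gamma_{\bar O}(H,v,b)&=-\val^\Gamma_O(H,v,-b).\label{eq:dual}
\end{align}
Note that the identity $\val^\Gamma_P(H,v,b)=-\val^\Gamma_{\bar P}(H,v,-b)$ holds for every $\Gamma$ and for both players.

\subsubsection{The recursion on the condition}
A \emph{position} is a triple $(H,\Gamma,\psi)$, where $H$ is a subarena, $\Gamma$ is a context, $\psi$ is a boolean function of a set $S$ of atoms, and $|\Gamma|+|S|\leq m$.
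We define a partition of $H$ into sets $\Win_1(H,\Gamma,\psi)$ and $\Win_2(H,\Gamma,\psi)$ by induction on $|S|$.

If $S$ is empty, then $\psi$ is a constant that favors some player $P$, and we put
\[\Win_P(H,\Gamma,\psi)=\{v\in H:\val^\Gamma_P(H,v,\one)\geq0\}.\]

Otherwise, let the \emph{defender} $D$ be the player whom $\psi$ favors when all atoms of $S$ are false, and let the \emph{challenger} $C$ be his opponent.
For $A\in S$, let $\psi_A$ be the function of $S\setminus\{A\}$ obtained by setting $A$ to true.
The \emph{children} of a subarena $U\subseteq H$ are the following positions:
\begin{enumerate}
\item $(U,\Gamma\cdot(C,a),\psi_A)$, for every weak atom $A\in S$ with weight function $a$;
\item $(U,\Gamma\cdot(C,a-\eps),\psi_A)$, for every strict atom $A\in S$ with weight function $a$ and every real $\eps\in(0,\frac12]$;
\item $(U\setminus\Attr_D^U(F),\Gamma,\psi_A)$, for every atom $A=\Fin(F)$ in $S$ for which the first component is nonempty;
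\item the \emph{idle} child $(U,\Gamma,\psi_D)$, where $\psi_D$ has no atoms and favors $D$.
\end{enumerate}
We call $U$ \emph{stable} if it is $D$-closed in $H$ and $\Win_C$ is empty for each of its children.
The set $\Win_D(H,\Gamma,\psi)$ is the union of the stable sets, and $\Win_C(H,\Gamma,\psi)$ is the rest of $H$.

The algorithm declares player~1 the winner from $v$ if $v\in\Win_1(V,\emptyset,\varphi)$.
Apart from the real numbers $s$ and $\eps$, all choices in these definitions are finite.
So the answer is the truth value of a first-order sentence over the reals.

\subsubsection{Correctness of the algorithm}
Consider equation~(\ref{eq:owner}).
If its value is non-negative, then inside some set $U$ player $O$ can sustain every non-negative combination of $b$ and $a$.
He plays in blocks, and in each block he chooses the combination that matches his current shortfalls.
This keeps both shortfalls small.
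If the value is not positive, then in every such $U$ his opponent can hold down some combination $b+sa$ from some vertex.
As long as $O$ keeps his promise about $a$, this holds down $b$.

The first of these strategies runs the strategies for $\Gamma'$ for whole blocks.
Hence every level works on a longer time scale than the previous one, and with a lower precision.
The steady semantics has room for this, because any finite number of scales fits between $\ell^\theta$ and $\ell$.

In the recursion on the condition, the defender guesses an atom that the challenger will make true, and plays the strategy for its child.
When the play has refuted the guess badly enough, he tries the next atom.
If he changes his guess infinitely often, then all the atoms are false and he wins.
The difficulty is that he must keep his earlier promises through infinitely many such changes.
For this we need strategies whose guarantee at each level is quantitative and does not depend on the later levels.

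\section{Detailed Proof}\label{sec:proof}
Subsection~\ref{sub:aux} contains two auxiliary lemmas.
Subsection~\ref{sub:context} constructs strategies for a context on given time scales, and Subsection~\ref{sub:scales} chooses the scales during the play.
Subsection~\ref{sub:boolean} proves that the recursion is correct.

\subsection{Two auxiliary lemmas}\label{sub:aux}
The first lemma bounds the multipliers.
We call a function on $\R^E$ \emph{tame} if it is identically $+\infty$, identically $-\infty$, or built from finitely many linear forms with $\min$ and $\max$.
Tame functions are closed under $\min$, $\max$ and $f(b)\mapsto-f(-b)$.

\begin{lemma}\label{lem:tame}
Let $f$ be tame, let $a\in\R^E$, and let $g(b)=\inf_{s\geq0}f(b+sa)$.
Then $g$ is tame, and there is a constant $\kappa\geq1$ such that for every unit $b$:
\begin{enumerate}
\item if $g(b)\geq0$, then $f(\alpha b+\beta a)\geq0$ for all $\alpha,\beta\geq0$;
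\item if $g(b)\leq0$, then $f(b+sa)\leq0$ for some $s\in[0,\kappa]$.
\end{enumerate}
\end{lemma}
\begin{proof}
The infinite cases are trivial, so let $f$ be built from the linear forms $f_1,\dots,f_p$.
Then $f$ is Lipschitz and positively homogeneous, which gives the first item.

If $f(a)<0$, then $f(b+sa)\leq sf(a)+O(\|b\|)$.
So $g$ is identically $-\infty$, and the second item holds.

Suppose that $f(a)\geq0$.
The function $s\mapsto f(b+sa)$ is piecewise affine, and its last slope is $f(a)$.
Its breakpoints are among the numbers
\[s_{ij}(b)=-\frac{f_i(b)-f_j(b)}{f_i(a)-f_j(a)},\qquad\text{where }f_i(a)\neq f_j(a).\]
Hence the infimum is attained at $0$ or at one of the points $\max(0,s_{ij}(b))$.
Each $s_{ij}$ is linear in $b$, so these points are bounded for unit $b$.
Finally, $f_h(b+\max(0,s_{ij}(b))a)$ is the maximum or the minimum of two linear forms in $b$, according to the sign of $f_h(a)$.
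Therefore $g$ is tame.
\qed
\end{proof}

By induction, every function $\val^\Gamma_P(H,v,\cdot)$ is tame.
We attach a constant $K(\Gamma)$ to every context.
We put $K(\emptyset)=n$.
For $\Gamma=\Gamma'\cdot(O,a)$, let $\kappa(\Gamma)$ be a constant of Lemma~\ref{lem:tame} that works for $a$ and for each of the finitely many functions $\val^{\Gamma'}_O(U,u,\cdot)$.
We put $K(\Gamma)=24n(1+2\kappa(\Gamma))$.

The second lemma is the usual attractor decomposition, with a count of its pieces.

\begin{lemma}\label{lem:peel}
Let $H$ be a subarena, $P$ a player, and $Y\subseteq H$.
Suppose that for every $U$ that is $\bar P$-closed in $H$ and meets $Y$, we are given a nonempty set $X_U\subseteq U$ and, from every history that ends in $X_U$, a strategy of $P$ in $U$.
Then there is a set $Z$ with $Y\subseteq Z\subseteq H$, which depends only on $Y$ and on the sets $X_U$, with the following property.

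From every history that ends in $Z$, player $P$ has a strategy in $H$ under which the rest of the play consists of at most $3n$ pieces.
Each piece is a single edge or follows one of the given strategies from its start.
If the given strategies stay in their sets $X_U$, then the play stays in $Z$.
\end{lemma}
\begin{proof}
Let $U_0=H$.
As long as $U_i$ meets $Y$, put $A_i=\Attr_P^{U_i}(X_{U_i})$ and $U_{i+1}=U_i\setminus A_i$.
Every nonempty $U_i$ is $\bar P$-closed in $H$.
Let $Z$ be the union of the sets $A_i$.

From $A_i$, player $P$ forces a visit to $X_{U_i}$ and then follows the given strategy.
He is interrupted only if $\bar P$ leaves $U_i$.
Such a move leads to some $A_j$ with $j<i$, where $P$ starts again.
Each index $i$ contributes at most $|A_i|$ attractor edges, one strategy piece and one leaving edge.
The sets $A_i$ are disjoint and nonempty, so there are at most $3n$ pieces.
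\qed
\end{proof}

\subsection{Strategies for a context}\label{sub:context}
A \emph{scale} is a pair $(\eps,N)$ of a positive real and a positive integer with $\eps N\geq1$.
A weight function $b$ is \emph{$c$-safe} at this scale on a finite path $\rho$ if
\[b(\rho')\geq-c\,\eps\,(|\rho'|+N)\qquad\text{for every infix $\rho'$ of $\rho$.}\]
A unit weight function is $1$-safe on every single edge.
Suppose that $\rho$ is cut into pieces and that $b$ is $c$-safe on each of them.
\begin{description}
\item[(F1)] If there are at most $p$ pieces, then $b$ is $pc$-safe on $\rho$.
\item[(F2)] If all pieces but the last have length at least $N$, then $b$ is $2c$-safe on $\rho$. Indeed, an infix $\rho'$ meets at most $|\rho'|/N+2$ pieces.
\end{description}

Let $\Gamma$ have length $k$.
Scales $(\eps_0,N_0),\dots,(\eps_k,N_k)$ are \emph{admissible} for $\Gamma$ if
\[\eps_j\geq K(\Gamma_{j-1})\,\eps_{j-1}\qquad\text{and}\qquad N_j\geq(1+\eps_j^{-2})\,N_{j-1}\qquad(1\leq j\leq k).\]
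We refer to $(\eps_j,N_j)$ as \emph{scale $j$}.
Level $j$ is \emph{respected} on $\rho$ if $a_j$ is $1$-safe at scale $j$ on $\rho$.
The path $\rho$ is \emph{$c$-compliant for $P$} if the following holds for every level $j$ of $P$: if all earlier levels of $\bar P$ are respected on $\rho$, then $a_j$ is $c$-safe at scale $j$ on $\rho$.

The next lemma is the core of the proof.
It is essential that the constant in its first item does not depend on the weights in $\Gamma$.

\begin{lemma}\label{lem:key}
Let $\Gamma$ be a context of length $k$, $H$ a subarena, $P$ a player, and $b$ a unit weight function.
There is a set $Z\subseteq H$ that contains every $v$ with $\val^\Gamma_P(H,v,b)\geq0$ and has the following property.
For all admissible scales and from every vertex of $Z$, player $P$ has a strategy in $H$ that stays in $Z$, and under which every finite prefix $\rho$ of the play satisfies:
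\begin{enumerate}
\item $\rho$ is $24(3n)^k$-compliant for $P$;
\item if all levels of $\bar P$ are respected on $\rho$, then $b$ is $K(\Gamma)$-safe at scale $k$ on $\rho$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on $k$.
For $k=0$, let $Z$ be the set of vertices with non-negative value, and let $P$ play an optimal positional strategy.
The play stays in $Z$, and every cycle in it has non-negative weight.
An infix decomposes into cycles and fewer than $n$ further edges, so its weight is at least $-n\geq-n\eps_0N_0$.

Now let $\Gamma=\Gamma'\cdot(O,a)$.

\smallskip\noindent\emph{Case 1: $P=O$.}
Let $Z$ be the set of vertices with non-negative value.
For $v\in Z$, take a set $U$ that attains the maximum in~(\ref{eq:owner}).
Then $U\subseteq Z$, and by Lemma~\ref{lem:tame},
\[\val^{\Gamma'}_P(U,u,\alpha b+\beta a)\geq0\qquad\text{for all }u\in U\text{ and }\alpha,\beta\geq0.\]
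Write $\eps=\eps_k$ and $L=N_{k-1}$.
Player $P$ stays in $U$ and plays in blocks of length $L$.
He keeps a vector $q\in\R^2_{\geq0}$, which is initially $0$.
In each block he starts the strategy that the induction hypothesis gives for $\Gamma'$, $U$ and the unit weight function
\[b'=\frac{q_1b+q_2a}{q_1+q_2}\qquad(b'=b\text{ if }q=0).\]
After the block $B$ he replaces $q$ by $q'=\max(q-y,0)$, taken coordinatewise, where
\[y=\bigl(b(B)+3\eps L,\ a(B)+3\eps L\bigr).\]

For the levels $j<k$, the first item follows from the induction hypothesis and (F2), because $L\geq N_j$.
It remains to show that $a$ and $b$ are $24$-safe at scale $k$ on $\rho$ when all levels of $\bar P$ are respected on $\rho$.
This is trivial if $\eps\geq1$, so let $\eps<1$.

For every complete block $B$ of $\rho$, the induction hypothesis gives
\[b'(B)\geq-2K(\Gamma')\eps_{k-1}L\geq-2\eps L.\]
Hence $q\cdot y\geq(q_1+q_2)\eps L\geq\|q\|\eps L$, where $\|\cdot\|$ is the Euclidean norm.
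Both coordinates of $y$ are at most $4L$ in absolute value, so
\[\|q'\|^2\leq\|q-y\|^2\leq\|q\|^2-2\eps L\|q\|+32L^2.\]
Thus the norm does not grow when it is at least $16L/\eps$, and it never grows by more than $6L$.
It follows that $\|q\|\leq22L/\eps$ throughout $\rho$.

Over consecutive blocks, the final value of $q$ is at least $-\sum y$ in each coordinate.
So both coordinates of $\sum y$ are at least $-22L/\eps$.
An infix $\rho'$ consists of consecutive blocks and at most $2L$ further edges.
Since $N_k\geq L/\eps^2$, we obtain
\[a(\rho'),\ b(\rho')\ \geq\ -3\eps|\rho'|-24L/\eps\ \geq\ -24\eps(|\rho'|+N_k).\]

\smallskip\noindent\emph{Case 2: $P=\bar O$.}
Let $Y$ be the set of vertices $v$ with $\val^\Gamma_P(H,v,b)\geq0$, and write $\kappa=\kappa(\Gamma)$.
Let $U$ be $O$-closed in $H$ and meet $Y$.
By~(\ref{eq:dual}) and~(\ref{eq:owner}), some $u\in U$ satisfies $\inf_{s\geq0}\val^{\Gamma'}_O(U,u,-b+sa)\leq0$.
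By Lemma~\ref{lem:tame}, there is $s_U\in[0,\kappa]$ such that
\[\val^{\Gamma'}_P(U,u,b_U)\geq0,\qquad\text{where }b_U=\frac{b-s_Ua}{1+\kappa}.\]
The induction hypothesis for $\Gamma'$, $U$ and the unit function $b_U$ gives a set $X_U\ni u$ and strategies that stay in it.
Lemma~\ref{lem:peel} combines them into a set $Z\supseteq Y$ and a strategy that stays in $Z$.
The set $Z$ does not depend on the scales.

The levels of $P$ in $\Gamma$ are his levels in $\Gamma'$, so the first item follows from (F1).
For the second item, suppose that all levels of $O$ are respected on $\rho$.
On a piece that follows the strategy for $U$, the function $b_U$ is $K(\Gamma')$-safe at scale $k-1$, and hence $1$-safe at scale $k$.
So is $a$, because level $k$ is respected.
Therefore $b=(1+\kappa)b_U+s_Ua$ is $(1+2\kappa)$-safe at scale $k$ on this piece.
By (F1), it is $K(\Gamma)$-safe on $\rho$.
\qed
\end{proof}

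\subsection{Choosing the scales}\label{sub:scales}
A player does not know the exponents with which his opponent will keep his promises.
He estimates them from the history.
We number the edges of a play from $1$, and we call the edges $2^t,\dots,2^{t+1}-1$ \emph{epoch $t$}.
``Almost every epoch'' means all but finitely many epochs.

The \emph{grade} $g_a(t)$ of a weight function $a$ is the least integer $g\geq1$ such that
\[\Def_a(\text{epoch }t')\leq g\,2^{(1-1/g)t'}\qquad\text{for all }t'<t.\]
It is known at the start of epoch $t$, it is non-decreasing in $t$, and $a\leq a'$ implies $g_a\geq g_{a'}$.
The deficit of a prefix is at most the sum of the deficits of the epochs that it meets, and the epoch lengths grow geometrically.
Hence \emph{$a$ is steady if and only if its grade is bounded}.

We now define the scales that player $P$ uses for the context $\Gamma$ in epoch $t$.
Let $\gamma_0=\frac12$.
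Let $\gamma_j=\gamma_{j-1}/4$ if level $j$ belongs to $P$, and $\gamma_j=\gamma_{j-1}/(4g_{a_j}(t))$ otherwise.
For $j=0,1,\dots,k$ in turn, choose the least $\eps_j$, and then the least $N_j$, that satisfy the admissibility inequalities and
\begin{equation}\label{eq:scales}
\eps_j\geq2^{-\lfloor\gamma_jt\rfloor},\qquad N_j\geq2^{t-\lfloor\gamma_jt\rfloor}.
\end{equation}
These scales are admissible in every epoch of every play.
Moreover, scale $j$ depends on $\Gamma$ only through $\Gamma_j$, so extending a context does not change its scales.

\begin{lemma}\label{lem:scales}
Let $\Gamma$ have length $k$.
Consider a play on which the weight functions of all levels of $\bar P$ have bounded grade.
Then, for the scales of $P$:
\begin{enumerate}
\item in almost every epoch, all levels of $\bar P$ are respected;
\item in almost every epoch, $-\one$ is not $K(\Gamma)$-safe at scale $k$;
\item if $c$ is a constant and a weight function is $c$-safe at scale $k$ in almost every epoch, then it is steady.
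\end{enumerate}
\end{lemma}
\begin{proof}
The numbers $\gamma_j$ are eventually constant and positive.
We claim that both inequalities in~(\ref{eq:scales}) are equalities for large $t$.
This is clear for $j=0$.
If it holds for $j-1$, then $\gamma_{j-1}\geq4\gamma_j$ gives
\[K(\Gamma_{j-1})\eps_{j-1}=O(2^{-4\gamma_jt}),\qquad(1+\eps_j^{-2})N_{j-1}=O(2^{(1-2\gamma_j)t}),\]
and the claim follows for $j$.

Let $j$ be a level of $\bar P$, and let $g$ be the final grade of $a_j$.
The deficit of $a_j$ in epoch $t$ is at most $g2^{(1-1/g)t}$.
Since $2\gamma_j<1/g$, for large $t$ this is at most $2^{(1-2\gamma_j)t}\leq\eps_jN_j$.
This proves the first item.
The other two follow from $\eps_k(2^t+N_k)=O(2^{(1-\gamma_k)t})$.
\qed
\end{proof}

\subsection{The recursion computes the winner}\label{sub:boolean}
Fix a position $(H,\Gamma,\psi)$ with set of atoms $S$, and let $h$ be a history that ends in $H$.
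A strategy of $P$ from $h$ is \emph{compliant} if, for every finite continuation of $h$ that follows it and for every epoch, the part of the continuation that lies in the epoch is $c$-compliant for $P$.
Here we use the scales of that epoch and the constant
\[c=24(3n)^m(4n)^{|S|}.\]

An assignment to $S$ is \emph{justified} on a play if every atom that it makes true holds, and every atom that it makes false is \emph{refuted}.
A weak atom is refuted if the grade of $a$ is unbounded.
A strict atom is refuted if the grade of $a-\eps$ is unbounded for every $\eps>0$.
The atom $\Fin(F)$ is refuted if $F$ is visited infinitely often.
So the only justified assignment is the actual one; the longer wording will be useful in Section~\ref{sec:discuss}.

A strategy of $P$ from $h$ is \emph{sound} if every play that follows it has the following property: if the weight functions of all levels of $\bar P$ in $\Gamma$ have bounded grade, then $\psi$ favors $P$ on some justified assignment.

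\begin{proposition}\label{prop:main}
For every position $(H,\Gamma,\psi)$ and every history that ends in $\Win_P(H,\Gamma,\psi)$, player $P$ has a compliant and sound strategy in $H$ from this history.
\end{proposition}
\begin{proof}
We use induction on $|S|$.

\smallskip\noindent\emph{No atoms.}
Let $b=\one$ if $\psi$ favors $P$, and $b=-\one$ otherwise.
In both cases $\val^\Gamma_P(H,v,b)\geq0$ for all $v\in\Win_P(H,\Gamma,\psi)$.
Player $P$ starts the strategy of Lemma~\ref{lem:key} for $b$, and he restarts it with the new scales at the beginning of every epoch.
This is possible because the play stays in the set $Z$ of that lemma.
The resulting strategy is compliant.

If $\psi$ favors $P$, the strategy is trivially sound.
Otherwise, suppose that the levels of $\bar P$ have bounded grade on some play.
By Lemma~\ref{lem:scales}(1) and Lemma~\ref{lem:key}(2), $-\one$ is then $K(\Gamma)$-safe at the last scale in almost every epoch.
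This contradicts Lemma~\ref{lem:scales}(2).
So there is no such play, and the strategy is sound.

\smallskip
Now let $S$ be nonempty.
The two strategies below cut every epoch into at most $4n$ pieces, each of which is a single edge or follows the strategy for a child.
The context of a child is $\Gamma$ or extends it, so it has the same scales on the levels of $\Gamma$.
Compliance therefore follows from the induction hypothesis and (F1).
It remains to describe the strategies and to check soundness.

\smallskip\noindent\emph{The challenger.}
Let $Y=\Win_C(H,\Gamma,\psi)$.
A $D$-closed set $U$ that meets $Y$ is not stable.
So it has a child for which $\Win_C$ is nonempty, and we let $X_U$ be this nonempty set.
The strategies of $C$ for this child are strategies in $U$; for a child of the third kind this holds because its subarena is $C$-closed in $U$.
Player $C$ combines these strategies by Lemma~\ref{lem:peel}.

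Consider a play on which the levels of $D$ have bounded grade.
From some point on, it follows the strategy for a single child.
Player $D$ has no new level in this child, so the function of the child favors $C$ on a justified assignment.
In particular, the child is not the idle one, and its function is $\psi_A$ for some $A\in S$.
It suffices to show that $A$ holds.
If $A=\Fin(F)$, then the play stays in a subarena that avoids $F$.
Otherwise the last level of the child belongs to $C$.
By compliance for the child and Lemma~\ref{lem:scales}(1), its weight function is safe at the last scale, with a fixed constant, in almost every epoch.
By Lemma~\ref{lem:scales}(3) it is steady, so $A$ holds.

\smallskip\noindent\emph{The defender.}
Let $U$ be a stable set that contains the current vertex.
For every child of $U$, player $D$ has a compliant and sound strategy from every history that ends in the subarena of the child.
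He stays in $U$ and plays in stages $r=1,2,\dots$, which go through the atoms of $S$ cyclically.
A stage can end only at the end of an epoch.
Stage $r$, with atom $A$, is played as follows.
\begin{itemize}
\item If $A$ is weak, let $a_*=a$, and if $A$ is strict, let $a_*=a-\frac1{2r}$.
Player $D$ starts the strategy for the child $(U,\Gamma\cdot(C,a_*),\psi_A)$.
The stage ends with the first of its epochs after which the grade of $a_*$ exceeds $r$.
\item If $A=\Fin(F)$, player $D$ follows the strategy for the child of $A$ as long as the play is outside $\Attr^U_D(F)$.
Once it is in the attractor, he forces a visit to $F$.
He then follows the strategy for the idle child until the end of the epoch, and the stage ends.
\end{itemize}
Every epoch is cut into at most $n+3\leq4n$ pieces.

Suppose that there are infinitely many stages.
Then every atom of $S$ is refuted.
For a strict atom this uses that $g_{a-\eps}\geq g_{a-1/(2r)}$ for all large $r$.
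So the assignment that makes all atoms false is justified, and $\psi$ favors $D$ on it.

Suppose instead that the stage for some atom $A$ lasts forever, and that the levels of $C$ in $\Gamma$ have bounded grade.
If $A=\Fin(F)$, then the play stays in the subarena of the child of $A$.
Otherwise the grade of $a_*$ is bounded.
In both cases $A$ holds, the play follows the strategy for the child forever, and all levels of $C$ in the context of the child have bounded grade.
So $\psi_A$ favors $D$ on a justified assignment, which we extend by making $A$ true.
\qed
\end{proof}

\begin{theorem}\label{thm:main}
Under the steady semantics, the winner of a multidimensional game whose condition is an arbitrary boolean combination of mean-payoff atoms and atoms $\Fin(F)$ can be decided in doubly exponential time.
Moreover, for a given graph and formula, the set of weights and thresholds for which player~1 wins is an effectively computable semi-algebraic set.
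\end{theorem}
\begin{proof}
For the empty context, a sound strategy is a winning strategy.
By Proposition~\ref{prop:main}, $\Win_P(V,\emptyset,\varphi)$ is therefore exactly the set of vertices from which $P$ wins.

We express membership in this set in the first-order theory of the ordered field $\R$.
For the empty context, the relation $\val^\Gamma_P(H,v,b)\geq x$ is a boolean combination of linear inequalities in $b$ and $x$, one for each simple cycle.
For a longer context, equation~(\ref{eq:owner}) adds a disjunction over $U$, a conjunction over $u$ and a quantifier $\forall s\geq0$.
By equation~(\ref{eq:dual}), $\val^\Gamma_{\bar O}(H,v,b)\geq x$ holds if and only if $\val^\Gamma_O(H,v,-b)\geq x'$ fails for all $x'>-x$.
The definition of $\Win$ adds finite conjunctions and disjunctions, and a quantifier over $\eps$ for each strict atom.
If the weights and thresholds are left as free variables, quantifier elimination~\cite{Tarski51} gives the second claim.

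For given rational data, name each quantified variable by its nesting depth.
The sentence then has exponential size and $O(m)$ variables, and its polynomials have degree at most two.
A single cylindrical algebraic decomposition for these polynomials decides it.
Its cost is the size of the sentence raised to the power $2^{O(m)}$~\cite{Collins75}.
\qed
\end{proof}

\section{Discussion}\label{sec:discuss}
\Heading{Comparison with the classical semantics.}
In Velner's reduction, the blame gadgets let one player spend his surplus in a guard dimension against the surplus of the other.
Both surpluses are proportional to the length of the history, so they can be compared, and the comparison implements a zero test.
In the steady semantics there is no common unit for the two players.
A player who has to answer a promise can always move to a longer time scale, on which the surplus that his opponent may spend is negligible.

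When all the promises belong to one player, this difference disappears.

\begin{proposition}\label{prop:agree}
Let $\varphi$ be a positive boolean formula over atoms $\Inf_i\geq\nu$.
Then the winner does not change if these atoms are read as $\mathit{LimInfAvg}_i\geq\nu$.
\end{proposition}
\begin{proof}
The averages of a steady weight function have a non-negative limit inferior.
So a strategy of player~1 that wins the steady game also wins the classical one.

Let $W$ be the set of vertices from which player~2 wins the steady game, and suppose that it is nonempty.
The condition does not depend on finite prefixes.
Hence $W$ is $2$-closed in $V$, and player~2 wins from every vertex in the game on $W$.
Write $\varphi$ as a disjunction of conjunctions.
Let $\Gamma$ assign the weight functions $a_1,\dots,a_k$ of one conjunction to player~1.
If $\val^\Gamma_1(W,v,\one)\geq0$ for some $v$, then player~1 has a compliant strategy in $W$ from $v$.
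By Lemma~\ref{lem:scales}(3), applied to each $\Gamma_j$, it makes every $a_j$ steady, which is impossible.
So $\val^\Gamma_2(W,v,-\one)\geq0$ for all $v\in W$.

Consider the strategy that Lemma~\ref{lem:key} gives to player~2 for $-\one$.
He owns no level, so it is built by Case~2 alone.
From some point on, it is therefore a positional strategy under which every cycle has non-negative weight for a function $-\one-\sum_js_ja_j$.
Here $0\leq s_j\leq\kappa$, for a constant $\kappa$ that depends only on $\Gamma$.
Thus, from every history that ends in $W$, player~2 can force a longer history on which $\sum_js_ja_j$ has average at most $-\frac12$.
On this history some $a_j$ has average at most $-1/(2k\kappa)$.
Player~2 does this for each conjunction in turn, forever.
Then every conjunction fails in the classical semantics.
\qed
\end{proof}

\Heading{Computability for similar objectives.}
The \emph{lower Banach average} of $a$ on a play $\pi$ is its worst average over long windows:
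\[\BInf(a)=\liminf_{\ell\to\infty}\ \inf\{a(\rho)/\ell:\rho\text{ is an infix of $\pi$ of length }\ell\}.\]
The \emph{upper Banach average} is $-\BInf(-a)$.
A \emph{Banach expression} is built from the lower and upper Banach averages of rational weight functions with $\min$, $\max$ and multiplication by $-1$.
These are the sum-free mean-payoff expressions of~\cite{CDEHR10}, with Banach averages as their atoms.
Player~1 maximizes the expression and player~2 minimizes it.

\begin{theorem}\label{thm:banach}
Every game for a Banach expression has a value.
This value is an algebraic number, and it can be computed exactly.
\end{theorem}
\begin{proof}
We may assume that the expression $\mathcal E$ is built with $\min$ and $\max$ from terms $\BInf(w_i)$ and $-\BInf(w_i)$, and that all weights lie in $I=[-\frac14,\frac14]$.
For $\nu\in I$ we define a condition $\varphi_\nu$.
It replaces $\BInf(w_i)$ by ``$w_i-\nu$ is steady'', $-\BInf(w_i)$ by ``$w_i+\nu$ is not steady'', $\min$ by conjunction, and $\max$ by disjunction.

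Fix $\eta>0$.
We claim that if player~1 wins $\varphi_\nu$, then he can ensure $\mathcal E\geq\nu-\eta$, and that if player~2 wins $\varphi_\nu$, then he can ensure $\mathcal E\leq\nu+\eta$.
To prove this, we repeat the proof of Proposition~\ref{prop:main} with other grades and scales.
The sets $\Win_P$ do not depend on this choice.

All atoms are weak, so only finitely many contexts occur.
Let $K$ bound their constants $K(\Gamma)$, and let $c=24(12n^2)^m$, which bounds all compliance constants.
Choose $\eps_0>0$ with $2cK^{m+1}\eps_0\leq\min(\eta,1)$, and put $\eps_j=K^j\eps_0$ and $N_0=\lceil1/\eps_0\rceil$.
Redefine $g_a(t)$ as the least integer $g\geq N_0$ such that $a$ is $1$-safe at the scale $(\eps_0,g)$ in every epoch before $t$.
In epoch $t$, let $N_j$ be the least integer that satisfies the admissibility inequality and, if level $j$ belongs to the opponent, is at least $g_{a_j}(t)$.
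These scales are admissible, and scale $j$ again depends on $\Gamma$ only through $\Gamma_j$.

If the levels of the opponent have bounded grade, then all $N_j$ are eventually constant.
So items 1 and 2 of Lemma~\ref{lem:scales} still hold.
By (F2), item 3 holds with the conclusion $\BInf(a)\geq-\eta$ in place of ``$a$ is steady''.
By (F2) again, a bounded grade implies $\BInf(a)\geq-\eta$.
These are the only two ways in which the proof of Proposition~\ref{prop:main} concludes that a weak atom holds.
On the other hand, if the grade of $a$ is unbounded, then there are arbitrarily long infixes with average below $-\eps_0$, and so $\BInf(a)<0$.

Hence the winner of $\varphi_\nu$ has a strategy under which every play has an assignment with three properties: $\varphi_\nu$ favors him on it, its true atoms satisfy $\BInf(a)\geq-\eta$, and its false atoms satisfy $\BInf(a)<0$.
Under such an assignment, a term whose literal is true is at least $\nu-\eta$, and a term whose literal is false is at most $\nu+\eta$.
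The claim follows.

Since $\eta$ was arbitrary and $\mathcal E$ always lies in $I$, the game has a value.
It is the supremum of the set that consists of $-\frac14$ and of all $\nu\in I$ for which player~1 wins $\varphi_\nu$.
By Theorem~\ref{thm:main}, we can compute a description of this set by polynomial inequalities with rational coefficients.
So its supremum is algebraic and can be computed.
\qed
\end{proof}

\Heading{Open problems.}
Theorem~\ref{thm:banach} decides whether player~1 can ensure $\mathcal E\geq\nu$ for every rational $\nu$ other than the value.
It does not say whether the value is attained, and it does not cover expressions with sums.
The exact complexity in Theorem~\ref{thm:main} is also open; the problem is PSPACE-hard already for the atoms $\Fin(F)$ alone~\cite{HD05}.
Finally, our proof does not reach the two extreme bounds on the deficit.
With $O(1)$ in place of $O(\ell^\theta)$ one obtains boolean combinations of energy conditions, and the cost of changing strategies is no longer negligible.
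With $o(\ell)$ one obtains P\'olya's densities, and an atom is no longer equivalent to the boundedness of a grade.

\end{document}
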